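# Integrability by Quadratures and Liouvillian First Integrals of Chains of Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chains of equations $(\mathbf D_t+g(u))^nu=0$, which include the Riccati and Abel chains, are classified by their integrability for an arbitrary analytic function $g$. For each $n\ge5$, the $n$th-order equation is integrable by quadratures if and only if $g=ku^m+c$ or $g=k\log u+c$. Within these families, the equations with a complete set of Liouvillian first integrals are determined in every order. A whole chain is Liouvillian integrable exactly when its eighth equation is, and eight cannot be replaced by seven. An additional generalized symmetry, whose existence was left open by Muriel and Nucci, is also given.

## 1 Introduction

Let $g=g(u)$ be holomorphic on a disc not containing $0$, let $\mathbf D_t$ be the total derivative, and write $u_j=d^ju/dt^j$. The functions
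$$P_0=u,\qquad P_n=(\mathbf D_t+g(u))P_{n-1}$$
define the *chain* of equations $P_n=0$, $n\ge1$, generated by $g$. The Riccati chain has $g=ku$ and the Abel chain has $g=ku^2$.

These two chains have been studied through Darboux polynomials [2] and through contact transformations and dynamical symmetries [7]. Muriel and Romero [13] found a $\mathcal C^\infty$-symmetry shared by all the equations of any chain. For $g=ku^m$, Muriel and Nucci [12] obtained $n$ generalized symmetries, a complete set of first integrals and the general solution of $P_n=0$. Chandrasekar et al. [4] reduced every chain to first order by a nonlocal transformation, and solved a class that contains $g=ku^m+c$.

These works give sufficient conditions for integrability. Necessary conditions are available for polynomial Liénard systems [6], which concern $n=2$. The extensions [1, 9] of Singer's theorem [15] to higher dimension deal with the existence of one Liouvillian first integral, and here $n-1$ of them always exist.

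In this paper we prove a converse, with no assumption on $g$ besides analyticity. If a single equation of order $n\ge5$ is integrable by quadratures, then
$$g=ku^m+c\quad(km\neq0)\qquad\text{or}\qquad g=k\log u+c,\tag{1}$$
with $k,m,c\in\mathbb C$. We also decide when the last quadrature is a Liouvillian function of all its variables.

Section 2 reduces the equations to first order and constructs the additional symmetry. Sections 3 and 4 prove the classification (Theorem 2). Section 5 treats Liouvillian first integrals (Theorem 3 and Corollary 1), and Section 6 gives examples.

## 2 Reduction to first order and an additional generalized symmetry

Put $N=n-1$, and let $\mathbf A_n$ be the restriction of $\mathbf D_t$ to $P_n=0$. Since $\mathbf A_nP_j=P_{j+1}-gP_j$, we have
$$\mathbf A_n\Theta(s)=-g\,\Theta(s),\qquad\text{where}\quad\Theta(s)=\sum_{j=0}^NP_j\frac{(s-t)^j}{j!}.\tag{2}$$
Hence the coefficients of
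$$T(s)=N!\,\Theta(s)/P_N=s^N+C_1s^{N-1}+\dots+C_N$$
are first integrals. For $g=ku^m$ they are constant multiples of those in [12].

Because $P_j=uT^{(j)}(t)/T(t)$, we may use $t$, $x=\log u$ and $C_1,\dots,C_N$ as coordinates. With $G(x)=g(e^x)$ and a dot for $d/dt$, we recover the reduction of [4]:
$$\mathbf A_n=\partial_t+f\partial_x,\qquad f=\dot T(t)/T(t)-G(x).$$
A first integral $I$ completes the set $C_1,\dots,C_N$ exactly when $I_x\ne0$. Condition (1) says that $G''=mG'$ for some constant $m$.

Let $\mathcal F=\mathbb C(u,G,G',G'',\dots)$ and
$$K=\mathcal F(t,u_1,\dots,u_N)=\mathcal F(t,C_1,\dots,C_N).$$
Given a set $\mathcal D$ of partial derivatives, a *$\mathcal D$-tower* is a finite sequence of fields of meromorphic functions $K_0=K$, $K_{i+1}=K_i(\theta)$, in which each $\theta$ is of one of three types:

- algebraic over $K_i$;
- a primitive, meaning $D\theta\in K_i$ for all $D\in\mathcal D$;
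- an exponential, meaning $D\theta/\theta\in K_i$ for all $D\in\mathcal D$.

We call $P_n=0$ *integrable by quadratures* if a first integral with $I_x\ne0$ lies in a $\{\partial_t,\partial_x\}$-tower. The integrands may then depend on the $C_i$ as parameters, as they do in [12]. We call the equation *Liouvillian integrable* if such an integral lies in a tower for all $n+1$ partial derivatives. This stronger property is the existence of $n$ independent Liouvillian first integrals in Singer's sense.

**Theorem 1.** *If $g$ has the form (1), every equation of the chain is integrable by quadratures. The remaining first integral is, respectively,*
$$H=e^{-mct}T(t)^mu^{-m}-km\int_0^te^{-mcs}T(s)^m\,ds,\tag{3}$$
$$H=e^{kt}\log u-\int_0^te^{ks}\Big(\frac{\dot T(s)}{T(s)}-c\Big)ds.\tag{4}$$
*In the first case, $P_n=0$ admits the generalized symmetry*
$$\mathbf w_{n,n+1}=u\Big(1-km\int_0^te^{mc(t-s)}\Theta(s)^m\,ds\Big)\partial_u.\tag{5}$$
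*If $c=0$ and $m$ is a positive integer, its characteristic is a polynomial in $t,u,\dots,u_{n-1}$.*

**Proof.** Differentiation gives $\mathbf A_nH=0$ in both cases. By [13] and [12, Section 2], $\rho\,\partial_u$ is a generalized symmetry whenever $\mathbf A_n\rho=(u_1/u-ug'(u))\rho$. Let $Z$ be the bracket in (5). From (2) and $\Theta(t)=u$ we get
$$\mathbf A_nZ=-kmu^m-kmu^m(Z-1)=-kmu^mZ,$$
so $\rho=uZ$ satisfies the condition. The last statement follows from the definition of $\Theta$. ∎

## 3 Necessary conditions derived from a remaining first integral

In this section and in Lemmas 4 and 5, we assume that $P_n=0$ is integrable by quadratures for some $n\ge5$. We write $\partial=\partial_x$ and $D_T=\partial_t+(\dot T/T)\partial$. These derivations commute.

The first lemma combines Singer's descent [15] with specialization of parameters. A general specialization principle is proved in [3].

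**Lemma 1.** *Let $T\ne0$ be a polynomial of degree at most $4$, and let $\varepsilon\neq0$. Both may depend rationally on parameters. Then*
$$D_TY=\varepsilon\,\partial(GY+G')\tag{6}$$
*has a solution that is rational over $\mathcal F$ in $t$ and the parameters.*

**Proof.** For $\varepsilon=1$ the equation reads
$$Y_t+(fY+f_x)_x=0.\tag{7}$$
If $b\ne0$ solves the homogeneous equation $b_t+(fb)_x=0$, then $b_x/b$ solves (7). Taking $b=I_x$ gives a solution in the tower.

Suppose that $Y\in K_i(\theta)$ is a solution. If $\theta$ is algebraic, the normalized trace of $Y$ is a solution in $K_i$. Otherwise expand $Y$ in decreasing powers of $\theta$. If $\theta$ is an exponential, or if no positive power occurs, the coefficient of $\theta^0$ solves (7). In the remaining case the leading coefficient solves the homogeneous equation. Thus (7) has a solution in $K_i$, and by induction in $K$.

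Write $C_i=b_i/b_0$ and specialize $b_0,\dots,b_N$, one at a time, to the coefficients of the prescribed polynomial. The function $f$ is regular at each step. Either $Y$ is regular too, or its leading polar coefficient solves the specialized homogeneous equation. So a solution persists. To obtain (6), apply this to $T(t/\varepsilon)$ and replace $t$ by $\varepsilon t$. ∎

Let $T$ be nonconstant with simple roots, and put $h=T/u=e^{-\zeta}$. In the coordinates $(t,\zeta)$ we have $D_T=\partial_t$ and $\partial=\partial_\zeta$.

The kernel of $D_T$ in $\mathcal F(t)$ is $\mathbb C(h)$. Indeed, an element of the kernel is locally a function $\phi(h)$, and $\phi(T(t)/u_0)$ is rational in $t$ for generic $u_0$. So $\phi$ is algebraic, and its finite branch points are critical values of $T/u_0$. These move with $u_0$, so there are none, and $\phi$ is rational. If $T$ depends rationally on a parameter $\Delta$, the same argument gives the kernel $\mathbb C(\Delta,h)$.

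Take $\varepsilon$ as a parameter in (6), and let $r\ge0$ be the least integer for which
$$\varepsilon^rY=\gamma+\varepsilon B_1+\varepsilon^2B_2+\cdots.$$
Comparing powers of $\varepsilon$ gives $\gamma\in\mathbb C(h)$ and
$$LG=D_TB_1,\qquad L=\partial\circ(\delta\partial+\gamma),\tag{8}$$
$$\partial(GB_1+\delta_1G')=D_TB_2.\tag{9}$$
Here $\delta=1$ if $r=0$, $\delta_1=1$ if $r=1$, and each is zero otherwise. In particular $(\delta,\gamma)\neq(0,0)$.

A function $F(\zeta)$ solves $LF=0$ exactly when $\delta F'+\gamma F$ is constant. This implies:

**(W)** If $F_1,F_2$ solve $LF=0$, their Wronskian $F_1F_2'-F_1'F_2$ is a constant linear combination of $F_1$ and $F_2$.

We apply these facts to the quartics
$$T=\big((t-1)^2-\Delta_1^2\big)\big((t+1)^2-\Delta_2^2\big).\tag{10}$$
Put $\Lambda=\{-\tfrac32,-\tfrac52,\dots\}$.

**Lemma 2.** *For some $m\in\mathbb C$, the function $G''-mG'$ is the sum of a polynomial in $u$ and a finite linear combination of functions $(u-z_0)^\mu$ with $z_0\in\mathbb C$ and $\mu\in\Lambda$.*

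**Proof.** *Step 1: two limits of the same operator.* Let
$$D_0=\partial_\tau+\frac{2\tau}{\tau^2-1}\partial,\qquad h_0=\frac{\tau^2-1}{u}.$$
In this proof $\zeta=-\log h_0$. The operators $R\in\mathbb C(h_0)[\partial]$ with $RG\in D_0\mathcal F(\tau)$ form a left ideal $\mathcal I$.

Fix $s\in\mathbb C$ and take $\Delta_1=\Delta$, $\Delta_2=e^{s/2}\Delta$ in (10). Write $\gamma$ as a rational function of $\Delta$ and $\hat h=h/(4\Delta^2)$. Multiply (8) by a power of $\Delta$ so that $L$ has a nonzero limit $L_s(\hat h,\partial)$ at $\Delta=0$. This limit still has property (W).

After the substitution $t=1+\Delta\tau$, we have $\hat h\to h_0$ and $\Delta D_T\to D_0$. Equation (8) takes the form $LG=(\Delta D_T)B$. If $B$ has a pole of order $j$ at $\Delta=0$, its leading coefficient is annihilated by $D_0$, so it is a rational function $\phi(h_0)$. Subtracting $\Delta^{-j}\phi(\hat h)$ lowers the order of the pole and preserves the equation.

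We may therefore take $B$ regular, and $L_s(h_0,\partial)\in\mathcal I$. The substitution $t=-1+\Delta_2\tau$ gives in the same way $L_s(e^sh_0,\partial)\in\mathcal I$.

*Step 2: $\mathcal I$ contains some $\partial(\partial-m)$.* The monic generator of $\mathcal I$ has order at most $2$. For order $0$ the claim is trivial. For order $2$, the generator has the form (8) and is invariant under all translations of $\zeta$, so it is $\partial(\partial-m)$.

Suppose the generator is $\partial-\phi$, where $\phi=F'/F\in\mathbb C(h_0)$. We may assume that $\phi$ is not constant. Both $F(\zeta)$ and $F(\zeta+s)$ are annihilated by $L_s$, so (W) gives
$$\phi(\zeta+s)-\phi(\zeta)=\frac{\kappa_1(s)}{F(\zeta+s)}-\frac{\kappa_2(s)}{F(\zeta)}.$$
For small $s\ne0$ the left side is a nonzero element of $\mathbb C(h_0)$. Functions with rational logarithmic derivatives are linearly independent over $\mathbb C(h_0)$ when no two have a rational ratio. Hence $F\in\mathbb C(h_0)$.

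Since $\phi$ is not constant, $F$ has a zero or a pole at a finite point $\zeta_0$. Comparing poles at $\zeta_0$ and $\zeta_0-s$ shows that it is a simple zero and that $\kappa_1(s)=\kappa_2(s)=F'(\zeta_0)$. Thus $\phi-F'(\zeta_0)/F$ is invariant under small translations and equals a constant $m$. Then $F''=mF'$, so $\partial(\partial-m)$ is a left multiple of the generator.

*Step 3: the form of $\psi=G''-mG'$.* We have $\psi=D_0B$, and we may take $B$ odd in $\tau$. Write $B=\tau b$ with $b\in\mathcal F(z)$ and $z=-1/h_0$. Then
$$\psi=b+2(u-z)b_u,$$
where the derivative is taken at fixed $z$.

The right side has no poles in $z$. A pole of $b$ of order $j$ at $z=u$ would survive, with leading coefficient multiplied by $1-2j$. Any other pole moving with $u$ would increase in order. Therefore
$$b=\sum_{j\ge0}b_j(u)z^j+\sum_{z_0}\sum_{j\ge1}b_{z_0,j}(u)(z-z_0)^{-j},$$
with finite sums and constant $z_0$. Using primes here for $d/du$, we get for $j\ge1$
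$$2b_{j-1}'=b_j+2ub_j',\qquad b_{z_0,j}+2(u-z_0)b_{z_0,j}'=2b_{z_0,j+1}'.$$
By descending induction, $b_j\in\mathbb C[u]$ and $b_{z_0,j}\in(u-z_0)^{-1/2}\,\mathbb C[(u-z_0)^{-1}]$. The lemma follows from
$$\psi=b_0+2ub_0'-2\sum_{z_0}b_{z_0,1}'.\qquad∎$$

By Lemma 2, $G$ continues analytically to a right half-plane, where
$$G=p(u)+\beta x+\alpha E_m+\sum_{\mu\in\Lambda}g_\mu u^\mu.\tag{11}$$
Here $p$ is a polynomial, the series converges, and
$$E_m=\begin{cases}x^2,&m=0,\\ xu^m,&m\in\Lambda\cup\{1,2,\dots\},\\ u^m,&\text{otherwise.}\end{cases}$$
From now on we regard the elements of $\mathcal F$ as meromorphic functions on this half-plane.

## 4 The chains that are integrable by quadratures

### 4.1 Periods

A *cycle* is a closed path $\ell$ that avoids the roots of $T$, together with a branch of $\log T$ that returns to its initial value. We integrate along cycles with $x=\zeta+\log T$, where $\zeta$ is fixed and has large real part. Such integrals are the Melnikov functions of perturbation theory; see [10] for their relation to Liouvillian integrals.

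For $B\in\mathcal F(t)$ and generic $\zeta$, a small deformation of $\ell$ avoids the poles of $B$, and $\oint_\ell D_TB\,dt=0$. By (8), every period $F_\ell(\zeta)=\oint_\ell G\,dt$ satisfies $LF_\ell=0$.

Let $F_\ell^*$ be the part of $F_\ell$ whose exponents lie in a fixed nonzero class modulo $\mathbb Z$. Since $\gamma$ is a Laurent series in $e^{-\zeta}$,
$$\delta (F_\ell^*)'+\gamma F_\ell^*=0.\tag{12}$$

For the quartic (10), let $\ell_1$ be a figure-eight around $1\pm\Delta_1$. For a polynomial $\phi$, define
$$\langle\phi\rangle_\mu=\Gamma(-\mu)\oint_{\ell_1}T^\mu\phi\,dt.$$
This is entire in $\mu$, because the integral vanishes for $\mu=0,1,\dots$. The substitution $t=1+\Delta_1\tau$ and the Beta integral give
$$\langle\phi\rangle_\mu=2\pi^{3/2}i\,e^{\pi i\mu}\Delta_1(-4\Delta_1^2)^\mu\Big(\frac{\phi(1)}{\Gamma(\mu+3/2)}+O(|\Delta_1|+|\Delta_2|)\Big).$$
Put $S_j=\int_0^tT^j\,dt$. For fixed $\mu\notin\Lambda$ and $j\ge0$, and small nonzero $\Delta_1,\Delta_2$, it follows that
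$$\langle1\rangle_\mu\neq0,\qquad\langle S_j\rangle_\mu\ne0.\tag{13}$$
Logarithmic terms are handled by differentiating in $\mu$. For $m\notin\Lambda$ this yields
$$\oint_{\ell_1}(p+\beta x+\alpha E_m)\phi\,dt=\begin{cases}\alpha_1\langle\phi\rangle_me^{m\zeta}-\beta\langle\phi\rangle_0,&m\ne0,\\ \alpha_1\langle\phi\rangle_0\,\zeta+\text{const},&m=0,\end{cases}\tag{14}$$
where $\alpha_1$ is $\alpha$ times a nonzero constant.

The exponents in $\Lambda$ need a separate argument.

**Lemma 3.** *Let $\mu\in\Lambda$, and let $\phi=T^j$ with $j\ge1$, or $\phi=S_j$ with $j\ge0$. For generic small $(\Delta_1,\Delta_2)$, the functions $\ell\mapsto\oint_\ell T^\mu dt$ and $\ell\mapsto\oint_\ell T^\mu\phi\,dt$ are linearly independent.*

**Proof.** Any closed path along which $\sqrt T$ returns becomes a cycle after adding double turns around a root. These turns contribute nothing to either integral.

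Consider the circle $|t-1|=1$. At $\Delta_1=\Delta_2=0$ the integral of $T^\mu$ over it is $2\pi i\operatorname{Res}_1(t^2-1)^{2\mu}\ne0$. So the ratio $b=\oint T^\mu\phi\,dt\big/\oint T^\mu dt$ on this circle is holomorphic near $(0,0)$.

Suppose that the two functions are always dependent. Then $T^\mu(\phi-b)\,dt$ has no periods on $y^2=T$. It therefore equals $d(T^{\mu+1}q)$ for a polynomial $q$ of bounded degree, that is,
$$\phi-b=T\dot q+(\mu+1)\dot Tq.$$
The right side is injective in $q$ unless $T$ is a square. By continuity, the identity remains solvable when exactly one $\Delta_i$ vanishes. Evaluation at the double root gives $b=\phi(1)$ for $\Delta_1=0$, and $b=\phi(-1)$ for $\Delta_2=0$.

If $\phi=S_j$, passing to $(0,0)$ gives $\int_{-1}^1(t^2-1)^{2j}dt=0$, which is false.

If $\phi=T^j$, then $b=0$ for $\Delta_1=0$, so $T^{\mu+j}dt$ is exact. For $\mu+j<0$, however, its residue at $1$ is nonzero when $\Delta_2$ is small. For $\mu+j>0$, its period around the segment joining $-1\pm\Delta_2$ is nonzero when $\Delta_2$ is real. ∎

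### 4.2 Reduction to two exceptional types

**Lemma 4.** *Either (1) holds, or for some integer $d\ge1$ one of the following holds:*

1. *$g=p(u)+\beta\log u$, where $p$ has leading term $ku^d$ and $g-ku^d$ is not constant;*
2. *$g=ku^d+c+\alpha u^{-d}$ with $k\alpha\ne0$.*

**Proof.** *Case A: (11) contains a term with exponent in $\Lambda$.* Choose small $\Delta_1,\Delta_2$ for which the countably many conclusions of Lemma 3 all hold. Apply (12) to the class $\frac12+\mathbb Z$.

The solutions of (12) are proportional, and each is multiplied by a constant under $\zeta\mapsto\zeta+2\pi i$. The second fact excludes a term $xu^m$ in this class. The first fact and Lemma 3 exclude two different exponents. So the class contributes a single term $g_\mu u^\mu$, and $\delta=1$, $\gamma=-\mu$.

All periods now lie in the span of $1$ and $e^{\mu\zeta}$. By (13) and (14), $\alpha=0$ also when $m\notin\Lambda$. Hence $G''-\mu G'=\sum p_ju^j$ is a polynomial, and (8) gives
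$$B_1=\sum_jp_je^{j\zeta}S_j+\gamma_1(h)$$
with $\gamma_1$ rational. By (9), $\oint_\ell GB_1\,dt$ is constant. Its part with half-integer exponents must vanish, so
$$\sum_jp_je^{j\zeta}\oint_\ell T^\mu S_j\,dt+\gamma_1\oint_\ell T^\mu dt=0\quad\text{for every }\ell.$$
Work modulo the function $\ell\mapsto\oint_\ell T^\mu dt$ and compare powers of $e^\zeta$. Lemma 3 gives $p_j=0$ for all $j$, so (1) holds.

*Case B: there is no such term.* If $\alpha=0$, then $g$ has the form (1) or is of type 1. Assume $\alpha\neq0$, so that $m\notin\Lambda$. Take $\Delta_1=\Delta_2=\Delta$ small. We claim that one of the following holds:

- (a) $\delta=1$ and $\gamma=-m$;
- (b) $m\in\mathbb Z\setminus\{0\}$, $\beta=0$ and $\gamma=-m\delta+\kappa e^{-m\zeta}$ with $\kappa\ne0$.

For $m\notin\mathbb Z$, (a) follows from (12)–(14). For $m=0$, it follows because $\delta F_{\ell_1}'+\gamma F_{\ell_1}$ is constant and $\zeta\notin\mathbb C(h)$. For a nonzero integer $m$ with $\beta=0$, the same constancy gives (a) or (b).

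There remains a nonzero integer $m$ with $\beta\neq0$. The period on a figure-eight around the roots $a$ and $-a$ is a nonzero multiple of $\alpha R(a)e^{m\zeta}+\beta a$. Here $R=S_m$ for $m>0$, and $R(a)=-\operatorname{Res}_aT^m$ for $m<0$.

For $m>0$ we have $R(1\pm\Delta)=S_m(1)+O(\Delta^3)$, and $S_m(1)$ has a nonzero limit. For $m<0$ the ratio $R(1+\Delta)/R(1-\Delta)$ tends to $-1$. In both cases the periods for $a=1\pm\Delta$ are independent. So $L$ annihilates $1$ and $e^{m\zeta}$, which gives (a) and proves the claim.

Since $T$ is even, $D_T$ reverses parity in $t$. The odd part $B$ of $B_1$ is the unique odd solution of $D_TB=LG$. The odd part of (9) shows that $\oint_{\ell_1}GB\,dt$ is constant.

In case (a), write $G''-mG'=\sum p_ju^j$ and suppose this polynomial is nonzero. Then $B=\sum p_je^{j\zeta}S_j$. For $m=0$, the terms containing the factor $\zeta$ contradict (13) and (14). For $m\ne0$ we get
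$$\sum_jp_j\big(\alpha_1\langle S_j\rangle_me^{(j+m)\zeta}-\beta\langle S_j\rangle_0e^{j\zeta}\big)=\text{const}.$$
By (13), this is impossible for $m\notin\mathbb Z$. The highest exponent excludes $m>0$. For a negative integer $m$, the lowest exponent shows that the least $j$ with $p_j\neq0$ is $-m$. The highest exponent then forces $\beta=0$ and shows that no other $j$ occurs. So $g$ is of type 2.

In case (b), $G'-mG=\sum q_ju^j$ is a polynomial, and
$$B=\sum_jq_j(\delta j+\kappa e^{-m\zeta})e^{j\zeta}S_j.$$
With $Q=\sum q_j\langle S_j\rangle_me^{j\zeta}$, the condition says that $\delta e^{m\zeta}Q'+\kappa Q$ is constant. If $Q$ were not constant, its lowest positive exponent would survive for $m>0$, and its highest exponent would survive for $m<0$. Thus $G'-mG$ is constant and (1) holds. ∎

### 4.3 Exclusion of the exceptional types

For polynomial $g$ all the periods above vanish. We therefore expand around the chain generated by $u^d$ instead.

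**Lemma 5.** *Types 1 and 2 do not occur.*

**Proof.** Let $c$ be the constant term of $g$. The next nonconstant term after $ku^d$ is a multiple of a function $E$. Here $E=u^l$ with $0<l<d$ or $l=-d$, or else $E=x$, in which case we put $l=0$.

The substitution $u\mapsto u/\eta$, $x\mapsto x$ commutes with $\partial$ on $\mathbb C(u,x,\eta)$. Apply it to (6) with $\varepsilon=\eta^d/(dk)$. We obtain a rational solution $Y$ of (7) for
$$f=\frac{\dot T}T-\frac1d\Big(u^d+c_\eta+\eta^{d-l}\big(k_1E+O(\eta)\big)\Big),$$
where $c_\eta=c\eta^d/k$ and $k_1\ne0$. Introduce the coordinate
$$H=e^{-c_\eta t}T^du^{-d}-\int_0^te^{-c_\eta s}T(s)^d\,ds,$$
and define $\tilde u=e^{\tilde x}=u(1+O(\eta))$ by $T^d\tilde u^{-d}=H+S_d$.

This is an invertible formal change of variables. It preserves Laurent series in $\eta$ with coefficients rational in $t,u,x$. For type 2 the coefficients are rational in $t,u$ alone. After dropping the tildes, the vector field $\partial_t+f\partial_x$ becomes $\partial_t+\Psi\partial_H$, where
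$$\Psi=\eta^{d-l}\big(k_1\psi+O(\eta)\big),\qquad\psi=(H+S_d)E.$$
By the chain rule, the function $(Y-H_{xx}/H_x)/H_x$, rewritten in the new variables, is a solution $\tilde Y$ of
$$\tilde Y_t+(\Psi\tilde Y+\Psi_H)_H=0.$$

Clear the pole of $\tilde Y$ in $\eta$, as in the derivation of (8), and compare orders $0$ and $d-l$. This gives
$$\partial_H(\delta\psi_H+\gamma\psi)=B_t,\qquad\gamma_t=0,\qquad(\delta,\gamma)\ne(0,0),$$
with $\gamma$ and $B$ rational in the above sense. Consider loops at fixed $H$, with a common base point, along which $x$ returns. For type 2 it suffices that $u$ returns. The periods $\oint\psi\,dt$ on these loops have property (W) as functions of $H$.

*Type 2.* Take $T=t(1-t)$, so that $\psi=T^{-d}(H+S_d)^2$. At each root $a$ we have $S_d-S_d(a)=O((t-a)^{d+1})$ and $\operatorname{Res}_aT^{-d}=\pm\binom{2d-2}{d-1}$. So the residues of $\psi$ are nonzero multiples of $H^2$ and $(H+S_d(1))^2$, where $S_d(1)>0$. Their Wronskian is a nonzero multiple of $H(H+S_d(1))$, which is not in their span. This contradicts (W).

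*Type 1.* Take $T=t^2(1+t)$ and put $\nu=1-l/d$. Choose a coordinate $\sigma$ at $t=0$ with $S_d=\sigma^{2d+1}$, and write
$$T^l\,dt=\sum_{r\ge2l+1}b_r\sigma^{r-1}d\sigma.$$
Clearly $b_{2l+1}\ne0$. Also $b_{2l+2}\ne0$, because $S_j^{1/(2j+1)}$ is a multiple of $t+\frac{j}{2j+2}t^2+\cdots$, and the second coefficient differs for $j=l$ and $j=d$.

For small $H\neq0$, let $\sigma_j=\omega^j\sigma_0$ be the roots of $H+\sigma^{2d+1}$, where $\omega=e^{2\pi i/(2d+1)}$. Starting near $\sigma=0$, go around $\sigma_j$ positively and around $\sigma_{j'}$ negatively, retracing the radial connecting paths. Then $x=\log T-\frac1d\log(H+S_d)$ returns.

We have $\psi=T^l(H+S_d)^\nu$ for $l>0$, and $\psi=(H+S_d)x$ for $l=0$. In both cases the period is a nonzero constant times $J_j-J_{j'}$, where
$$J_j=\int_{\sigma=0}^{\sigma_j}T^l(H+S_d)^\nu dt=H^\nu\sum_rb_r\sigma_j^r\int_0^1s^{r-1}(1-s^{2d+1})^\nu ds.$$
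For $r=2l+1$ and $r=2l+2$ we have $0<r<2d+1$, so $\sum_j\omega^{-rj}J_j$ is a combination of periods. These two functions have leading exponents
$$e_1=\nu+\frac{2l+1}{2d+1},\qquad e_2=\nu+\frac{2l+2}{2d+1},\qquad1<e_1<e_2.$$
Their Wronskian is nonzero, with leading exponent $e_1+e_2-1>e_2$. This again contradicts (W). ∎

Lemmas 4 and 5, together with Theorem 1, prove the classification.

**Theorem 2.** *For an analytic function $g$, the following are equivalent:*

1. *$P_n=0$ is integrable by quadratures for some $n\ge5$;*
2. *$P_n=0$ is integrable by quadratures for every $n$;*
3. *$g=ku^m+c$ or $g=k\log u+c$ for some $k,m,c\in\mathbb C$.*

## 5 Complete sets of Liouvillian first integrals

Let $g=ku^m+c$ with $km\ne0$. We use the roots $a=(a_1,\dots,a_N)$ of $T$ as parameters, and put $w=e^{-mct}T^m$ and $V=wu^{-m}$. The change to the coordinates $(t,V,a)$ and its inverse are Liouvillian, and
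$$\mathbf A_n=\partial_t+kmw\,\partial_V.$$

Analytic continuations and generic restrictions of Liouvillian functions are Liouvillian [8]. We also use three known theorems.

- **(A)** [17] Let $\mathcal L/\mathcal C$ be a Liouvillian extension of ordinary differential fields of characteristic zero, with the same algebraically closed constants. Every intermediate differential field other than $\mathcal C$ contains an element outside $\mathcal C$ that solves a homogeneous linear differential equation over $\mathcal C$.
- **(B)** [14] A homogeneous linear equation over $\mathbb C(y)$ with a nonzero Liouvillian solution has a nonzero solution whose logarithmic derivative is algebraic.
- **(C)** [8] All solutions of a regular holonomic system are Liouvillian if and only if its monodromy group is virtually solvable, that is, has a solvable subgroup of finite index.

**Lemma 6.** *The equation $P_n=0$ is Liouvillian integrable if and only if $w$ has a $t$-primitive that is Liouvillian in $(t,a)$.*

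**Proof.** Sufficiency follows from (3). Conversely, let $I$ be a first integral with $I_V\ne0$ in a Liouvillian field $\mathcal L$. Let $\mathcal C$ be the kernel of $\partial_V$ in $\mathcal L$. We may adjoin its algebraic closure, since only finitely many algebraic functions will be used.

By (A), some $z\in\mathcal C(I,I_V,I_{VV},\dots)$ with $z_V\neq0$ satisfies a linear equation in $\partial_V$ over $\mathcal C$. In a rational expression for $z$, evaluate the coefficients from $\mathcal C$ at a generic $t=t_0$. All the $\partial_V^jI$ are first integrals, so the result is a Liouvillian first integral that agrees with $z$ at $t=t_0$. It therefore equals $z(t_0,H,a)$, where
$$H=V-km\int_{t_0}^tw\,dt.$$

This function is a nonconstant exponential polynomial in $H$, with Liouvillian exponents $\lambda_i(a)$. Applying suitable factors $\partial_V-\lambda_i$ produces a Liouvillian function $A(a)e^{\lambda(a)H}$ with $A\lambda\ne0$, or $A(a)H+A_1(a)$ with $A\neq0$. Dividing by, or subtracting, its restriction to $t=t_0$ shows that $\int_{t_0}^tw\,dt$ is Liouvillian. ∎

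Suppose now that $c=0$, $m\notin\mathbb Z$ and $N\ge3$. Braiding the roots acts on the cycles of $T^m\,dt$ through the reduced Burau representation; see [11]. Put $\vartheta=\pi(m+\frac12)$ and $\xi=e^{2i\vartheta}\ne-1$. In a suitable basis $v_1,\dots,v_{N-1}$, the generators act by
$$\sigma_j(v)=v+ie^{i\vartheta}(Mv)_j\,v_j.$$
Here $M$ is tridiagonal, with $2\sin\vartheta$ on the diagonal and $-1$ beside it. Its eigenvalues are
$$2\sin\vartheta-2\cos(j\pi/N),\qquad1\le j<N.$$
The representation depends only on $\xi$ and is defined over $\mathbb Z[\xi^{\pm1}]$. For real $\vartheta$ it preserves the Hermitian form $M$ [16].

Let $\mathcal B_N$ be its image, and let $\varrho$ be the multiplicative order of $\xi$, possibly infinite. The finite and Euclidean cases in the next lemma are classical [5, 11]. We include a proof of the statement needed here.

**Lemma 7.** *The group $\mathcal B_N$ is virtually solvable exactly when $\varrho=3$ and $N\le6$, or $\varrho=4$ and $N\le4$, or $\varrho\in\{5,6\}$ and $N=3$.*

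**Proof.** An invariant subspace on which some $\sigma_j$ acts nontrivially contains $v_j$, and hence all the basis vectors. So proper invariant subspaces are fixed pointwise and lie in $\ker M$.

Suppose that $\det M\neq0$ and that $\mathcal B_N$ is virtually solvable. The representation is irreducible, so the identity component of the Zariski closure is a torus. The group permutes its weight spaces. A generator has only the eigenvalues $1$ and $\xi\ne-1$, so it cannot permute them nontrivially. Hence there is a single weight space, and $\mathcal B_N$ is projectively finite.

For $N=3$, we have $\det M=0$ exactly when $\varrho=6$. Otherwise we obtain a finite irreducible subgroup of $PGL_2(\mathbb C)$. The value $\varrho=1$ is excluded because $\sigma_1$ would be a nontrivial unipotent. The subgroup is thus generated by elements of order $\varrho\ge3$, so it is tetrahedral, octahedral or icosahedral, and $\varrho\le5$.

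For $N'\le N$, the group $\mathcal B_{N'}$ is a subquotient of $\mathcal B_N$. So $3\le\varrho\le6$ is always necessary, and only the boundary cases remain. By Galois conjugation we may take $\vartheta=\pi/\varrho$.

For $(\varrho,N)=(3,7),(4,5),(5,4),(6,4)$, the form $M$ is nondegenerate and indefinite. A virtually solvable $\mathcal B_N$ would be finite, since its determinants lie in $\langle\xi\rangle$. It would then also preserve a definite form, contrary to Schur's lemma.

For $(3,6),(4,4),(6,3)$, the form is positive semidefinite and $\mathbb Z[\xi]$ is discrete. On the quotient by $\ker M$, the group preserves a lattice and a definite form, so it acts through a finite group. Hence $\mathcal B_N$ is virtually abelian. For $(5,3)$, the projective image is a quotient of the finite $(2,3,5)$ triangle group. ∎

**Theorem 3.** *If $g=k\log u+c$, or $g=ku^m+c$ with $m\in\mathbb Z$, every equation of the chain is Liouvillian integrable. If $g=ku^m+c$ with $k\ne0$ and $m\notin\mathbb Z$, then $P_n=0$ is Liouvillian integrable if and only if $n\le n^*$, where $n^*$ is given below. Denominators are taken in lowest terms.*

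| Parameters | $n^*$ |
|---|---|
| $c=0$, $m$ has denominator $6$ | $7$ |
| $c=0$, $m$ has denominator $4$ | $5$ |
| $c=0$, $m$ has denominator $3$ or $10$ | $4$ |
| $c=0$, any other $m\notin\mathbb Z$ | $3$ |
| $c\ne0$ | $2$ |

**Proof.** For the first statement, apply partial fractions in (3) and (4). The integrals reduce to elementary functions and to Liouvillian functions of the single variables $t-a_i$, with Liouvillian coefficients.

Let $m\notin\mathbb Z$. For $N=0$ the primitive of $w$ is elementary. For $N=1$ it reduces to a quadrature in the single variable $t-a_1$. For $N=2$ and $c=0$ it reduces to one in $(t-a_1)/(a_2-a_1)$. These equations are therefore Liouvillian integrable.

In the other cases we use Lemma 6. If a primitive of $w$ is Liouvillian, continuation in $t$ shows that all the periods $\oint w\,dt$ are Liouvillian in $a$.

*The case $c=0$, $N\ge3$.* Let $\Pi$ be the span of the periods. If it were zero, the periods for $1-t^2$ and $1-t^3$ would vanish by continuity. These are nonzero multiples of $1/\Gamma(m+\frac32)$ and $1/\Gamma(m+\frac43)$, which cannot both vanish.

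Thus $\Pi$ is a quotient of the Burau representation by a pointwise fixed subspace. Its monodromy is virtually solvable exactly when $\mathcal B_N$ is.

The regularized primitive $\int_{a_1}^tT^m\,dt$ is a Lauricella function and solves a regular holonomic system. Its branches, together with $\Pi$, span a space in which $\Pi$ is invariant and has codimension one. So the monodromy of this space is also virtually solvable exactly when $\mathcal B_N$ is.

By (C), this is the criterion for Liouvillian integrability. The orders $\varrho=3,4,5,6$ of $-e^{2\pi im}$ correspond to the denominators $6,4,10,3$, and Lemma 7 gives the first four rows.

*The case $c\ne0$, $N\ge2$.* Suppose the periods are Liouvillian. Restriction to a generic line through $a=0$ shows that
$$\Phi(y)=\oint e^{ys}T(s)^m\,ds$$
is Liouvillian, where $T$ is now fixed and the path is a figure-eight around two roots. By Watson's lemma, $\Phi\ne0$. Integration by parts gives the $N$th-order equation
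$$yT(\partial_y)\Phi+(m+1)\dot T(\partial_y)\Phi=0.$$
Write $T(s)^m=(s-a_i)^m\sum_jf_{ij}(s-a_i)^j$. A basis of formal solutions at infinity is
$$e^{a_iy}y^{-m-1}\sum_j\Gamma(m+1+j)f_{ij}(-y)^{-j},\qquad1\le i\le N.$$
Each Taylor series has finite radius of convergence, because the other roots are branch points. Hence all these formal solutions diverge.

A solution with algebraic logarithmic derivative, which exists by (B), is an exponential times a power times a convergent Puiseux series. It would be a multiple of one of the formal solutions, a contradiction. ∎

Theorems 2 and 3 decide Liouvillian integrability for every analytic $g$ and every $n\ge5$. In particular:

**Corollary 1.** *For an analytic function $g$, the following are equivalent:*

1. *every equation of the chain is Liouvillian integrable;*
2. *$P_8=0$ is Liouvillian integrable;*
3. *$g=ku^m+c$ with $m\in\mathbb Z$, or $g=k\log u+c$.*

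*The function $g=u^{1/6}$ shows that $P_8$ cannot be replaced by $P_7$.*

## 6 The Abel chain and examples for $m\notin\mathbb Z$

For $m=1$ and $c=0$, formula (5) is a constant multiple of the additional symmetry of the Riccati chain in [12]. For the Abel chain it becomes
$$\mathbf w_{n,n+1}=u\Big(1+2k\sum_{i,j=0}^{n-1}\frac{P_iP_j\,(-t)^{i+j+1}}{i!\,j!\,(i+j+1)}\Big)\partial_u.$$
Dividing its characteristic by $uP_{n-1}^2$, the first characteristic in [12], gives a constant multiple of (3). The ratios of the $n+1$ characteristics therefore provide a complete set of rational first integrals. This answers the question about an additional symmetry raised in the conclusion of [12].

The third-order equation with $g=4\sqrt u$ solved in [12] is, by Theorem 3, the last Liouvillian integrable member of its chain.

For $m=-\frac23$ and $n=4$, the exceptional first integral can be seen directly. Put
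$$z=\frac{(t-a_1)(a_2-a_3)}{(t-a_3)(a_2-a_1)}.$$
Then $T^{-2/3}dt$ is a constant multiple of
$$\big((a_1-a_2)(a_2-a_3)(a_3-a_1)\big)^{-1/3}\big(z(1-z)\big)^{-2/3}dz,$$
so the remaining quadrature contains no parameters.

## 7 Concluding remarks and extensions

From order five on, the chains solved in [4, 12] and their logarithmic limits are the only ones that can be integrated by quadratures. For example, no equation of order at least five generated by $u+u^2$, $u+1/u$ or $e^u$ has this property.

Some lower bound on $n$ is needed in Theorem 2. For $g=u-3+2/u$ and $n=2$, the reduced equation is
$$u_1=\frac{u}{t-a_1}-u^2+3u-2.$$
This Riccati equation has the solution $u=2+2/(t-a_1)$ and is therefore integrable by quadratures, although $g$ is not of the form (1).

Our proof uses two colliding pairs of roots of $T$, so it requires $n\ge5$. Whether Theorem 2 extends to $n=3$ and $n=4$ is not settled here.
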